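# A short proof of Orevkov's theorem on quasipositive 4-braids of algebraic length three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orevkov proved that if a 4-braid is a product of three conjugates of standard generators, then one factor can be split off, as an atom, from some element of its super summit set in the dual Garside structure. We deduce this theorem from Euler's formula, applied to a minimal van Kampen diagram with three holes. The proof covers all the Garside groups of the original statement and does not need its square free hypothesis.

## 1. Introduction and statement of main results

Let $G$ be a Garside group and $\mathcal A$ its set of atoms. The example to keep in mind is the braid group $\mathrm{Br}_4$ with the Birman–Ko–Lee structure [3], whose six atoms are conjugate to the standard generators. An element is *quasipositive* if it can be written as a product of conjugates of atoms. For a braid $X$, the number of factors must be its algebraic length $e(X)$.

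It is not known whether quasipositivity of braids is decidable in general; see [11; §1]. Orevkov gave algorithms for 3-braids [14], for braids of algebraic length two [15], and for 4-braids of algebraic length three [16].

The last algorithm rests on [16; Theorem 1.4], whose proof has three layers. The first is the theory of [15], including its "blocking property". The second is a description of the super summit set of a product of two conjugates of atom powers. The third is a case-by-case study of the effect of cycling and decycling on normal forms. We know of no other proof. Here all three layers are replaced by one count in a plane graph, and the only Garside theory used is the basic material of Section 2.1.

We write $a^G$ for the conjugacy class of $a$, and $\sim$ for conjugacy. A product of conjugacy classes does not depend on the order of the factors, and the empty product is $\{1\}$.

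**Theorem 1.1.** *Let $(G,\mathcal P,\delta)$ be a homogeneous symmetric Garside structure of finite type with $\|\delta\|=3$. Let $X\in a_1^G\cdots a_k^G$, where $1\le k\le 3$ and $a_1,\dots,a_k\in\mathcal A$. Then, for some $i$, there exist*
$$x\in a_i^G\cap\mathcal A\qquad\text{and}\qquad Y\in\prod_{j\ne i}a_j^G$$
*such that $xY\in\operatorname{SSS}(X)$ and either $\inf Y=\inf xY$ or $xY=\delta$.*

If $xY=\delta$, then $Y\in\mathcal P$. So the case $k=3$ contains [16; Theorem 1.4], where the structure is also assumed to be square free. The cases $k=1,2$ need no extra argument, and they allow us to recover the algorithm without [15].

**Corollary 1.2** (Orevkov [16]). *Quasipositivity of 4-braids $X$ with $e(X)\le3$ is decidable in polynomial time.*

The idea of the proof is to represent the factorization of $X$ by a triangulated disk with $k$ holes, each bounded by a single loop. We take the boundary as short as possible, and then the number of edges as small as possible. The theorem can be read off from a hole next to the boundary.

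If there is no such hole, we erase the $k$ loops. No vertex of the resulting graph has positive curvature, but the total curvature is $6-2k\ge0$. Hence every vertex is flat. The outermost layer of triangles can then be removed, contrary to minimality.

The tools are classical. Curvature counts and the removal of boundary layers come from small cancellation theory [13; Ch. V]. Our triangles are those of Bestvina's normal form complex [2, 6]. For $\mathrm{Br}_4$, nonpositive curvature is due to Brady [5], and Lemma 2.1(b) below is the corresponding link condition. Quasipositivity in free groups is treated in [14] and, by cancellation diagrams, in [1]. Lemma 2.1(c) is a variant of [15; Lemma 3.1]. Our contribution is the treatment of the holes and the resulting count.

**Remark 1.3.** For $k\ge4$ the total curvature is negative, and the argument gives no conclusion. We also do not reprove the results of [16] on two conjugates of atom powers with any number of strings.

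## 2. Garside groups

### 2.1. Notation and standard facts

We follow the terminology of [10, 15]; see also [7, 8]. Let $(G,\mathcal P,\delta)$ be a Garside structure of finite type. We write $a\preccurlyeq b$ ($a$ is a *prefix* of $b$) if $a^{-1}b\in\mathcal P$, and $b\succcurlyeq a$ if $ba^{-1}\in\mathcal P$. The order $\preccurlyeq$ is a lattice order, with join $\vee$.

The *simple* elements are the $A$ with $1\preccurlyeq A\preccurlyeq\delta$. If $A$ is simple, so is $A^{-1}\delta$. Conjugation by $\delta$ permutes the atoms and permutes the simple elements.

The structure is *homogeneous* if the letter length $\|\cdot\|$ on $\mathcal P$ extends to a homomorphism $e:G\to\mathbb Z$; atoms then have $e=1$. It is *symmetric* if $A\preccurlyeq B\Leftrightarrow B\succcurlyeq A$ for all simple $A,B$.

We set
$$\inf g=\max\{p\mid\delta^p\preccurlyeq g\},\qquad \sup g=\min\{p\mid g\preccurlyeq\delta^p\},\qquad \ell(g)=\sup g-\inf g.$$
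The least value of $\ell$ on $X^G$ is denoted by $\ell_s(X)$, and the conjugates that attain it form the *super summit set* $\operatorname{SSS}(X)$. We need two standard facts.

**(F1)** Every $g\in G$ is the product of $\delta^{\inf g}$ and $\ell(g)$ simple elements. Moreover, $\inf gh\ge\inf g+\inf h$ and $\sup gh\le\sup g+\sup h$.

**(F2)** The group $G$ is presented by its simple elements, subject to the relations $A\cdot B=C$ for all simple $A,B,C$ with $AB=C$.

Fact (F2) is a form of the usual presentation by least common multiples of atoms [7, 8], since these multiples are simple.

### 2.2. Elements of canonical length at most one

From now on, the hypotheses of Theorem 1.1 hold. A *coatom* is a simple element of letter length 2. Let
$$\mathcal T=\{u\in G\mid\ell(u)\le1\}.$$
This set is closed under inversion and under multiplication by $\delta^{\pm1}$ on either side.

Each $u\in\mathcal T$ is uniquely of the form $\bar u\delta^p$, where $\bar u$ is $1$, an atom, or a coatom. We call $u$ *degenerate*, or say that it has *sign* $+$ or *sign* $-$, respectively. The three cases correspond to $e(u)\equiv0,1,-1 \pmod 3$. Since $e(u)=\|\bar u\|+3p$,
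$$u\in\mathcal T\ \text{ and }\ 0\le e(u)\le2\quad\Longrightarrow\quad u\text{ is simple}.\tag{1}$$

**Lemma 2.1.** *Let $u,u'\in\mathcal T$, and let $b,c$ be atoms.*

*(a) If $u$, $u'$ and $u^{-1}u'$ are nondegenerate elements of $\mathcal T$, then one of $\bar u,\bar u'$ is an atom, the other is a coatom, and the atom is a prefix of the coatom.*

*(b) If $b$ and $c$ are both prefixes of each of two coatoms $B,B'$, then $b=c$ or $B=B'$.*

*(c) If $uu'$ is an atom, then so is $u'u$.*

*(d) If $bc,cb\in\mathcal T$, then $bc=cb$.*

*Proof.* (a) The element $\bar u^{-1}\bar u'$ lies in $\mathcal T$ and is nondegenerate, so $\|\bar u\|\ne\|\bar u'\|$. Apply (1) to this element or to its inverse.

(b) If $b\ne c$, then $b\prec b\vee c\preccurlyeq B,B'$. Comparing lengths gives $B=b\vee c=B'$.

(c) Put $x=uu'$. If $u$ or $u'$ is degenerate, then $u'u$ is conjugate to $x$ by a power of $\delta$. Otherwise both have sign $-$, because $e(x)=1$. Thus $u=B\delta^p$ with $B$ a coatom. The element $y=x^{-1}B=u'^{-1}\delta^{-p}$ lies in $\mathcal T$, so it is an atom by (1). By symmetry, $B=xy=yx'$ for some atom $x'$. Hence $u'u=\delta^{-p}y^{-1}xy\,\delta^p=\delta^{-p}x'\delta^p$ is an atom.

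(d) By (1), $bc$ and $cb$ are coatoms. By symmetry, $b$ and $c$ are prefixes of both. Apply (b). ∎

**Lemma 2.2.** *A nonempty word over $\mathcal T$ that represents $1$ can be turned into the one-letter word $1$ by replacements $u\cdot u'\leftrightarrow uu'$, where $u,u',uu'\in\mathcal T$.*

*Proof.* Let $H$ be the semigroup generated by $\mathcal T$ with these relations. It is a group, since $1\in\mathcal T=\mathcal T^{-1}$, and the simple elements generate it as a group. By (F2) there is an epimorphism $G\to H$ whose composition with the evaluation map $H\to G$ is the identity. So the evaluation map is injective. ∎

## 3. Diagrams with holes

### 3.1. Definitions and moves

A *labelled graph* is a finite connected plane graph in which every oriented edge has a label in $\mathcal T$, the reversed edge having the inverse label. Loops and multiple edges are allowed. The sides of a face are counted with multiplicity; *monogons*, *bigons* and *triangles* are bounded faces with one, two and three sides.

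A bounded face is read with the face on the left. The *boundary* is the closed walk along the outer face, read with that face on the right, and its length is the *perimeter*. We use the easy half of van Kampen's lemma, which follows by deleting the bounded faces one at a time:

**(K)** The label of the boundary is a product of conjugates of the labels of the bounded faces, one for each face.

A *diagram* is a labelled graph with the following properties.

- There are $k$ distinguished monogons, the *holes*, whose labels are atoms conjugate to $a_1,\dots,a_k$ respectively.
- Every other bounded face has at most three sides and has label $1$.
- The label of the boundary is conjugate to $X$.

The following moves take diagrams to diagrams.

**(M1)** *Twisting at a vertex $v$.* Multiply the labels of the edges entering $v$ by $\delta^p$ on the right, and those of the edges leaving $v$ by $\delta^{-p}$ on the left.

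**(M2)** *Trimming.* Delete an edge that separates a triangle from the outer face; this adds 1 to the perimeter. Or delete an edge that has a free end in the outer face, together with that end; this subtracts 2.

**(M3)** *Moving a hole.* Suppose that the loop of a hole is a side of a triangle. Erasing the loop leaves a bigon whose label $uu'$ is an atom. Read from the other corner, the label is $u'u$, a conjugate atom by Lemma 2.1(c). Redraw the hole in that corner, with label $u'u$.

Put $n=\max(1,\ell_s(X))$. Note that $\ell_s(X)=0$ only when $X\sim\delta$, since $1\le e(X)\le3$.

**Lemma 3.1.** *The least perimeter of a diagram is $n$. In a diagram of perimeter $n$, the label of the boundary, read from any starting point, lies in $\operatorname{SSS}(X)$.*

*Proof.* By (F1), the label of a walk of length $m$ has $\ell\le m$. This gives the lower bound, and also the second assertion when $\ell_s(X)\ge1$. If $X\sim\delta$ and the perimeter is 1, then the label lies in $\mathcal T$ and has $e=3$, so it is $\delta$.

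To construct a diagram, take $Z\in\operatorname{SSS}(X)$. By (F1), it is spelled by a word of length $n$ over $\mathcal T$; draw a circle carrying this word. Write $Z=\prod_i g_ia_ig_i^{-1}$. Inside the circle, attach to the base point $k$ paths spelling the $g_i$, ending in loops labelled $a_i$. For a suitable order of the paths, the face between them and the circle has label $1$.

Apply Lemma 2.2 to this face. Each replacement is realized by cutting off a triangle with label $1$, using either one new edge or a new path of two edges. At the end a monogon with label $1$ remains. ∎

### 3.2. Minimal diagrams

A diagram is *minimal* if it has perimeter $n$ and, subject to this, the fewest edges.

**Lemma 3.2.** *In a minimal diagram, no edge has a degenerate label, except for the boundary loop when $X\sim\delta$. Every bounded face is a hole or a triangle.*

*Proof.* Consider an edge with a degenerate label. If it is not a loop, make its label $1$ by (M1) and contract it. If it is a loop, then by (K) the number of holes inside it is the value of $e$ on its counterclockwise label, so this number is 0 or 3. If it is 0, the label is $1$, and we erase the loop with everything inside it. In both situations we obtain a diagram with fewer edges and no greater perimeter, which is impossible.

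If the number is 3, the label is $\delta$. All bounded faces outside the loop have label $1$, so $X\sim\delta$ by (K). Erasing everything outside the loop leaves a diagram of perimeter 1. By minimality there was nothing to erase, so the loop is the boundary.

Finally, a monogon other than a hole would have an edge labelled $1$, and in a bigon we could erase one of the two sides. ∎

Consider a minimal diagram. In a triangle without degenerate sides, the three values of $e$ are $\pm1$ modulo 3 and add up to zero. Hence its sides have a common sign, which we call the *sign* of the triangle. Holes have sign $+$. Reversing an edge changes the sign of its label, so:

**(S)** Two signed faces on the two sides of an edge have opposite signs. In particular, they are distinct.

If $X\not\sim\delta$, all bounded faces are signed. If $X\sim\delta$, there is exactly one exception, the *degenerate triangle* just inside the boundary loop. Its other two sides have labels $u,u'$ with $uu'=\delta^{-1}$. They are therefore different edges, each with an end at the boundary vertex, and the faces across them have opposite signs. We call the corner between these two sides the *neutral corner*.

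Half-edges at a vertex will always be directed away from it. The labels of the two half-edges at the neutral corner are $u^{-1}=u'\delta$ and $u'$, so they differ only by a factor $\delta$ on the right.

**Lemma 3.3.** *Let $u_0,u_1,u_2$ be the labels of three consecutive half-edges at a vertex of a minimal diagram. If both corners between them belong to signed triangles, then $\bar u_0\ne\bar u_2$.*

*Proof.* The two triangles are distinct by (S). Erase the middle edge to obtain a quadrilateral. If $\bar u_0=\bar u_2$, we can draw its other diagonal, with label $u_0^{-1}u_2\in\langle\delta\rangle$. The result is a minimal diagram with a degenerate edge off the boundary, contrary to Lemma 3.2. ∎

## 4. Proof of Theorem 1.1

### 4.1. The curvature count

A hole is *exposed* if its loop lies on the boundary, or is a side of a triangle that has a side on the boundary.

**Proposition 4.1.** *Every minimal diagram has an exposed hole.*

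Throughout this subsection, suppose that $D$ is a minimal diagram with no exposed hole. By (S), each hole is adjacent to a triangle of sign $-$, and this triangle has no side on the boundary.

Let $D'$ be the graph obtained by erasing the $k$ loops of the holes. Its bounded faces correspond to the triangles of $D$ and inherit their signs. A face that has absorbed $j$ holes has $3-j$ sides. Thus the bigons and monogons of $D'$ have sign $-$ and have no side on the boundary. By (M3), the hole in a bigon can be placed at either corner without changing $D'$ or losing minimality.

For a vertex $v$ of $D'$, let $t(v)$ be the number of corners of bounded faces at $v$, and $o(v)$ the number of corners of the outer face at $v$. Call $v$ *inner* if $o(v)=0$. Define
$$\kappa(v)=6-t(v)-3o(v).$$
If $D'$ has $N_0$ vertices, $N_1$ edges and $N_2$ bounded faces, then
$$\sum_v t(v)=3N_2-k,\qquad\sum_v o(v)=n,\qquad 2N_1=3N_2-k+n.$$
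Euler's formula $N_0-N_1+N_2=1$ now gives
$$\sum_v\kappa(v)=6-2k\ge0.\tag{2}$$

**Lemma 4.2.** *If $v$ is inner, then $t(v)\ge6$.*

*Proof.* Let $m$ be the number of corners of signed faces of $D'$ at $v$. The only other corner that can occur at $v$ is the neutral one. The signs alternate around $v$, also across the neutral corner, so $m$ is even and positive. Suppose that $m\le4$. We first move all holes away from $v$.

There are $m$ half-edges of $D'$ at $v$, or $m+1$ if the neutral corner is there. At least one of them leads to another vertex, and in the second case at least two do. Hence **at most one loop of $D'$ is based at $v$**. In particular, no bigon has both corners at $v$, and we use (M3) to move the holes of all bigons away from $v$.

Suppose next that a monogon of $D'$ has its corner at $v$. It contains two holes, so its label $A$ is a coatom by (1). Its side does not meet the boundary, so across it lies a triangle $F$ of sign $+$. This triangle has two corners at $v$, whence $m=4$. The other two sides of $F$ are not loops, so they run from $v$ to a vertex $w\ne v$ and back. Their labels $b,c$ satisfy $bc=A$, and after twisting at $w$ both are atoms.

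The fourth signed corner at $v$ does not belong to a monogon, so it is now a corner of a triangle of $D$. It lies between half-edges labelled $b$ and $c^{-1}$, up to powers of $\delta$ on the right. Hence $cb\in\mathcal T$, and $cb=bc=A$ by Lemma 2.1(d). We may therefore detach the loop $A$ from $v$, together with its contents, and reattach it in the corner of $F$ at $w$. The diagram is still minimal, and $v$ now has two signed corners.

In every case we reach a minimal diagram in which no hole is attached at $v$, and $v$ has $r\in\{2,4\}$ signed corners, all in triangles. List the labels $u_0,\dots,u_r$ of the half-edges around $v$ so that consecutive ones are separated by signed corners. The last half-edge is either the first one again or is separated from it by the neutral corner. Thus $\bar u_r=\bar u_0$.

Lemma 3.3 gives $\bar u_0\ne\bar u_2$. So $r=4$, and the same lemma gives $\bar u_1\ne\bar u_3$. By Lemma 2.1(a), one of these two pairs consists of atoms, the other of coatoms, and both atoms are prefixes of both coatoms. This contradicts Lemma 2.1(b). ∎

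**Lemma 4.3.** *If $o(v)=1$, then $t(v)\ge3$. If also $X\sim\delta$, then $t(v)\ge4$.*

*Proof.* Case 1: $X\sim\delta$. The vertex $v$ carries two corners of the degenerate triangle. It also carries a corner of each of the two faces, of opposite signs, across the nondegenerate sides of that triangle.

Case 2: $X\not\sim\delta$. Suppose that $t=t(v)\le2$. Every bounded face of $D'$ at $v$ has a side on the boundary, so it is a triangle and contains no hole. No loop is based at $v$. Indeed, at most one further half-edge at $v$ could lie inside it, and the face just inside would be a monogon or would be adjacent to itself, contrary to (S).

Apply (M2) in $D$ to the $t+1$ edges at $v$, in order. Each of the first $t$ deletions removes a triangle, and the last edge then has a free end. The perimeter changes by $t-2\le0$ and the number of edges drops, contrary to minimality. ∎

*Proof of Proposition 4.1.* Lemmas 4.2 and 4.3 give $\kappa(v)\le0$ when $o(v)\le1$, and this inequality is obvious when $o(v)\ge2$. If $X\sim\delta$, it is strict at the boundary vertex. By (2), we conclude that $X\not\sim\delta$ and that $\kappa$ vanishes everywhere.

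So each boundary vertex has $(o,t)=(1,3)$ or $(2,0)$. The edges at a vertex of the second kind have the outer face on both sides, and no edge at an inner vertex or at a vertex of the first kind does. Since $D'$ is connected and has a bounded face, the second kind does not occur. The boundary is therefore a simple cycle $v_1\dots v_n$, with three bounded corners at each $v_i$. Indices are taken modulo $n$.

Let $F_i$ be the triangle along the boundary edge $v_iv_{i+1}$, and let $M_i$ be the face of $D'$ with the middle corner at $v_i$. By (S), all the $F_i$ have one sign and all the $M_i$ have the other.

The third vertex $w_i$ of $F_i$ is inner. Otherwise the corner of $F_i$ at $w_i$, which by its sign is not a middle corner, would be adjacent to a boundary edge. Then $F_i$ would have two sides on the boundary. But no bounded corner at any $v_j$ lies between two boundary edges.

The sides of $M_i$ at $v_i$ lead to $w_{i-1}$ and $w_i$. So $M_i$ is a triangle or a bigon, and its other corners are at inner vertices. It follows that the $2n$ faces $F_i,M_i$ are distinct. Whenever $M_i$ is a bigon, move its hole away from $v_i$.

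Now apply (M2) in $D$. Deleting the $n$ boundary edges removes the $F_i$ and raises the perimeter to $2n$. Deleting the two remaining edges at $v_i$ removes the triangle of $M_i$ and lowers the perimeter by one. After doing so for every $i$, we have a diagram of perimeter $n$ with fewer edges than $D$, a contradiction. ∎

### 4.2. Proof of Theorem 1.1 and Corollary 1.2

*Proof of Theorem 1.1.* Take a minimal diagram and an exposed hole, with label conjugate to $a_i$. If the loop of this hole is not on the boundary, erase it. In either case the hole becomes a monogon or a bigon with a side on the boundary. Let $u$ be the label of that side.

Read from the start of this side, the face has label $x=uu'$ with $u'\in\mathcal T$, where $u'=1$ for a monogon. By Lemma 2.1(c), $x\in a_i^G\cap\mathcal A$. Read from the same point, the boundary has label $Z=uW$ with $\ell(W)\le n-1$, and $Z\in\operatorname{SSS}(X)$ by Lemma 3.1.

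Deleting the side $u$ leaves a labelled graph with boundary label $Y=u'^{-1}W$. Its bounded faces are the other $k-1$ holes and faces with label $1$. By (K),
$$Z=xY,\qquad Y\in\prod_{j\ne i}a_j^G.$$

If $X\sim\delta$, then $Z=\delta$ and we are done. Otherwise $\ell(Z)=n$, and $u=\bar u\delta^p$ with $\bar u\ne1$ by Lemma 3.2. The element $c=x^{-1}\bar u=u'^{-1}\delta^{-p}$ lies in $\mathcal T$ and has $e(c)\in\{0,1\}$, so it is simple by (1).

Put $W'=\delta^pW$. Then $Y=cW'$, $Z=xY=\bar uW'$, and $\ell(W')\le n-1$. By (F1),
$$\inf W'\le\inf Y\le\inf Z=\sup Z-n\le\sup W'+1-n\le\inf W'.$$
Hence $\inf Y=\inf Z=\inf xY$. ∎

*Proof of Corollary 1.2.* The Birman–Ko–Lee structure on $\mathrm{Br}_4$ is homogeneous and symmetric, with $\|\delta\|=3$. If $e(X)\le0$, then $X$ is quasipositive only when $X=1$. If $1\le e(X)\le3$, Theorem 1.1 shows that $X$ is quasipositive if and only if $x^{-1}Z$ is quasipositive for some atom $x$ and some $Z\in\operatorname{SSS}(X)$. This is a recursion of depth at most three, and $\ell(x^{-1}Z)\le\ell(X)+1$.

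It remains to list super summit sets in polynomial time, for which we use the same results as [16]. One element of $\operatorname{SSS}(X)$ can be found in polynomial time [4]. All the others are reached from it by successive conjugations by simple elements, staying within $\operatorname{SSS}(X)$ [3, 9]. Finally, for this structure on $\mathrm{Br}_4$, the size of $\operatorname{SSS}(X)$ is bounded by a polynomial in the length of $X$ ([12; Corollary 4.5.4], as quoted in [16; §1]). ∎
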